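\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\tf}{\tilde{\mathcal{F}}}
\newcommand{\fz}{\mathcal{F}_c^0}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cs}{\mathscr{S}}
\newcommand{\scg}{\mathscr{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\xh}{\hat{x}}
\newcommand{\yh}{\hat{y}}
\newcommand{\ah}{\hat{a}}
\newcommand{\bh}{\hat{b}}

\begin{document}

\title[Weighted composition operators on groups of sections]{An elementary proof of Zhang's characterization of weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
N. Zhang characterized the homomorphisms between groups of sections of Lie group bundles that are weighted composition operators. For Banach fibers and a nowhere locally constant base map, the theorem also gives continuity of the weight and smoothness of the base map. We give a short, elementary proof of the whole theorem. The characterization is obtained by testing on two arcs in the fiber, without linearizing the homomorphism. The continuity of the weight comes from one gliding hump construction, which uses neither measure theory nor Baire category and applies to Fr\'echet fibers as well.
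\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are Hausdorff. The letters $V$ and $W$ stand for finite dimensional $C^\infty$ manifolds. They may have boundary, and neither paracompactness nor connectedness is required. The letters $G$, $G_1$, $G_2$ stand for nontrivial connected locally exponential Lie groups modelled on locally convex spaces. By $\cf$ and $\tf$ we mean any of the smoothness classes admitted in \cite{z25}: $C^k$ for $0\le k\le\infty$, in the sense of Michal and Bastiani or, for Banach targets, of Fr\'echet; and, for finite dimensional targets, the local H\"older classes $C^{k,\alpha}$ and the local Sobolev classes $W^{k,p}$ that embed in $C^0$. We need only three properties of such a class. It is defined by a local condition, it lies between $C^\infty$ and $C^0$, and it is preserved when finitely many of its members are substituted into a $C^\infty$ map.

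Let $\pi:\scg\to V$ be a $C^\infty$ Lie group bundle, with identity section $\one$. We write $\cf(\pi)$ for the group of its $\cf$ sections and $E_v$ for evaluation at $v$. The subgroup $\fz(\pi)$ consists of the sections that can be joined to $\one$ by a homotopy of $\cf$ sections, all equal to $\one$ outside one compact set. For the trivial bundle with fiber $G$ these groups are written $\cf(V,G)$ and $\fz(V,G)$. If $O\subset V$ is open, extension by $\one$ makes $\fz(\pi|_O)$ a subgroup of $\fz(\pi)$. Given Lie group bundles $\pi_1:\scg_1\to V$ and $\pi_2:\scg_2\to W$, a homomorphism $f:\fz(\pi_1)\to\tf(\pi_2)$ is a \emph{weighted composition operator} if
\begin{equation}\label{wco}
f(x)(w)=\gamma_w\bigl(x(\phi(w))\bigr),\qquad w\in W,\quad x\in\fz(\pi_1),
\end{equation}
for some map $\phi:W\to V$ and group isomorphisms $\gamma_w:(\scg_1)_{\phi(w)}\to(\scg_2)_w$. Together the $\gamma_w$ form a bundle morphism $\gamma:\phi^*\scg_1\to\scg_2$, the weight. No continuity of $f$, $\phi$ or $\gamma$ is assumed.

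Representations of this kind are known in many settings. Araujo \cite{ar} obtained them, along with automatic continuity, for linear biseparating maps between spaces of vector valued differentiable functions. Ferrer, Gary and Hern\'andez \cite{fgh} treated separating isomorphisms between groups of group valued maps. Zhang \cite{z23} introduced an approach through \emph{range decreasing} homomorphisms, that is, homomorphisms $g$ from a group of maps $V\to G$ to $G$ such that $g(x)\in x(V)$ for all $x$. This led to the main theorem of \cite{z25}, Theorem 10.1 there. It gives a necessary and sufficient condition for \eqref{wco}, and for Banach fibers it shows that $\gamma$ is continuous and $\phi$ is of class $\tf$ as soon as $\phi$ is nowhere locally constant. Zhang and Liu \cite{zl} later described range decreasing homomorphisms on all of $\cf(V,G)$, taking the results of \cite{z25} as input.

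We reprove \cite[Theorem 10.1]{z25} in full (Theorem \ref{main}). The original proof, the only one we know of, has two substantial parts. The first puts Lie group structures on groups of maps over compact submanifolds and differentiates a range decreasing homomorphism, using the smoothness of continuous homomorphisms \cite[Theorem IV.1.18]{ne}. It then solves the resulting linear problem. The second establishes the continuity of $\gamma$ in stages: for fibers along a sequence, on one-parameter subgroups, for every fiber, and finally jointly. It relies on Haar measure, Fremlin's theorem on almost continuity of measurable maps, and the theorems of Steinhaus, Birkhoff--Kakutani and Banach--Steinhaus.

None of these tools is needed here. The first part is replaced by a direct argument in $G$, whose new ingredient is a comparison of two opposite arcs (Lemma \ref{arc}). The second is replaced by the construction of a single test section, which gives joint continuity at once (Lemma \ref{hump}). As a by-product, the fibers may be Fr\'echet.

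Several ingredients are borrowed. The gliding hump method goes back to Hahn and Banach, and our inductive step is modelled on Sokal's proof of the uniform boundedness theorem \cite{so}. Sections with prescribed values along a sequence already appear in \cite[Lemma 6.3]{z25}. There the sequence is fixed beforehand, whereas we choose points and values alternately. The uses of shrinking supports and of disjoint supports in Theorem \ref{rd} have linear counterparts in \cite[Lemmas 3.3 and 3.4]{z25}. The routine steps follow \cite{z25} and are proved again for completeness. They are the preliminaries, the regularity of $\phi$, the reduction to a range decreasing homomorphism, and the easy implication of Theorem \ref{main}.

Section \ref{pre} contains two basic facts about sections. Section \ref{secrd} treats range decreasing homomorphisms, and Section \ref{secauto}, which is independent of it, treats the regularity of $\gamma$ and $\phi$. The main theorem is stated and deduced in Section \ref{secmain}.

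\section{Preliminaries}\label{pre}

Let $\fg$ be the Lie algebra of $G$. Since $G$ is locally exponential, we can fix a convex symmetric open neighborhood $\cd$ of $\zero\in\fg$ that $\exp$ maps diffeomorphically onto an open neighborhood of $\one$. The inverse map is called $\log$. For $G_i$ we write $\fg_i$ and $\cd_i$. A \emph{cut-off at} $p\in V$ is a function in $C_c^\infty(V,[0,1])$ that equals $1$ near $p$.

Let $\pi:\scg\to V$ be a Lie group bundle with typical fiber $G$. We denote its Lie algebra bundle by $\xi$, the fiberwise exponential map by $\exp:\xi\to\scg$, and the space of compactly supported $\cf$ sections of $\xi$ by $\cf_c(\xi)$.

\begin{prop}\label{gen}
{\rm (a)} The sections $\exp\xh$, $\xh\in\cf_c(\xi)$, generate $\fz(\pi)$.

{\rm (b)} If $a\in G$ and $K\subset V$ is compact, some element of $\fz(V,G)$ is identically $a$ on $K$.
\end{prop}

\begin{proof}
(a) The homotopy $\exp(t\xh)$ shows that $\exp\xh\in\fz(\pi)$. Conversely, let $(x_t)_{0\le t\le1}$ be a homotopy from $\one$ to $x$ as in the definition of $\fz(\pi)$. Take a compact set $K$ whose interior contains the supports of all $x_t$. In a trivialization, $\exp$ is $\mathrm{id}\times\exp_G$, so it is a local diffeomorphism near the zero section. A local homeomorphism into a Hausdorff space that is injective on a compact set is injective near that set. Hence $\exp$ maps an open neighborhood $\Omega$ of $\{\zero_v:v\in K\}$ diffeomorphically onto an open set. As $[0,1]\times K$ is compact, for large $n$ all the sections $y_j=x_{(j-1)/n}^{-1}x_{j/n}$, $1\le j\le n$, map $K$ into $\exp\Omega$. Let $\yh_j$ be $(\exp|_\Omega)^{-1}\circ y_j$ on $K$ and $\zero$ elsewhere. Then $\yh_j\in\cf_c(\xi)$ and $x=\exp\yh_1\cdots\exp\yh_n$.

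(b) Since $G$ is connected, $a=\exp\ah_1\cdots\exp\ah_n$ for some $\ah_j\in\fg$. Use $\exp(\chi\ah_1)\cdots\exp(\chi\ah_n)$, where $\chi\in C_c^\infty(V,\br)$ equals $1$ on $K$.
\end{proof}

Let $h$ be a homomorphism from $\fz(\pi)$ to a group. As in \cite{z25}, its \emph{support} $\cs_h$ is the set of $p\in V$ such that every neighborhood of $p$ contains the support of some $\xh\in\cf_c(\xi)$ with $h(\exp\xh)\ne\one$.

\begin{prop}\label{loc}
If $\chi\in C^\infty(V,\br)$ equals $1$ on a neighborhood of $\cs_h$, then $h(\exp\xh)=h(\exp(\chi\xh))$ for all $\xh\in\cf_c(\xi)$.
\end{prop}

\begin{proof}
The support of $\yh=(1-\chi)\xh$ is compact and misses $\cs_h$. So it is covered by open sets $O_1,\dots,O_n$ such that $h\circ\exp$ is trivial on sections supported in any one $O_j$. Choose $\chi_j\in C_c^\infty(O_j,\br)$ with $\sum_j\chi_j=1$ on the support of $\yh$. At each point, $\chi\xh$ and the $\chi_j\yh$ are multiples of the same vector. Therefore $\exp\xh=\exp(\chi\xh)\prod_j\exp(\chi_j\yh)$, and it remains to apply $h$.
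\end{proof}

\section{Range decreasing homomorphisms $\fz(V,G)\to G$}\label{secrd}

Everything we need about range decreasing homomorphisms is contained in the next theorem.

\begin{thm}\label{rd}
Let $g:\fz(V,G)\to G$ be a range decreasing homomorphism.
\begin{itemize}
\item[(a)] If $\dim G\ge2$, then $\cs_g$ has at most one point.
\item[(b)] If $\cs_g=\{p\}$, and $\xh,\yh\in\cf_c(V,\fg)$ satisfy $\xh(p)=\yh(p)$, then $g(\exp\xh)=g(\exp\yh)$.
\end{itemize}
\end{thm}

For $\ah\in\cd\setminus\{\zero\}$, let $I(\ah)$ be the arc $\{\exp(t\ah):0\le t\le1\}$.

\begin{lemma}\label{arc}
Let $g$ be as in Theorem \ref{rd}, $\chi$ a cut-off at a point of $\cs_g$, and $\ah\in\cd\setminus\{\zero\}$. Then $g(\exp(\chi\ah))=\exp(s\ah)$ for some $s\in(0,1]$.
\end{lemma}

\begin{proof}
Put $u=\exp(\chi\ah)$. Since $g(u)\in u(V)\subset I(\ah)$, we only have to exclude $g(u)=\one$. Take a neighborhood $U$ of $\one$ that is disjoint from both sets $U\exp(\pm\ah)$. There is $\xh\in\cf_c(V,\fg)$, supported in $\{\chi=1\}$, with $g(\exp\xh)\ne\one$. The range of $\xh$ is compact, so for large $n$ the map $x=\exp(\xh/n)$ takes its values in $U$. Then $g(x)\in U$, and $g(x)\ne\one$ because $g(x)^n\ne\one$.

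Suppose that $g(u)=\one$. For either sign, $g(x)=g(xu^{\pm1})$ is then a value of $xu^{\pm1}$. Where $\chi=1$, this map takes values in $U\exp(\pm\ah)$, which does not contain $g(x)$. Elsewhere it takes values in $I(\pm\ah)$. Thus $g(x)\in I(\ah)\cap I(-\ah)=\{\one\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rd}]
(a) Suppose that $\cs_g$ contains two points. Take cut-offs $\chi$, $\psi$ at these points with disjoint supports, and linearly independent $\ah,\bh\in\cd$. The map $\exp(\chi\ah)\exp(\psi\bh)$ has its range in $I(\ah)\cup I(\bh)$. Applying $g$ and Lemma \ref{arc}, we find $s,t\in(0,1]$ with
\[
\exp(s\ah)\exp(t\bh)\in I(\ah)\cup I(\bh).
\]
So for some $r\in[0,1]$, either $\exp(t\bh)=\exp((r-s)\ah)$ or $\exp(s\ah)=\exp((r-t)\bh)$. Both are impossible, since $\exp$ is injective on $\cd$.

(b) Let $U$ be a neighborhood of $\one$. The continuous map $(t,v)\mapsto\exp(t\xh(v))\exp(-t\yh(v))$ equals $\one$ on $[0,1]\times\{p\}$. Hence it sends $[0,1]\times O$ into $U$ for some neighborhood $O$ of $p$. If $\chi$ is a cut-off at $p$ supported in $O$, then $\exp(\chi\xh)\exp(-\chi\yh)$ has its range in $U$. By Proposition \ref{loc},
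\[
g(\exp\xh)\,g(\exp\yh)^{-1}=g\bigl(\exp(\chi\xh)\exp(-\chi\yh)\bigr)\in U.
\]
Since $U$ is arbitrary, the left side is $\one$.
\end{proof}

Although we shall not use it, this also recovers the result of \cite[Theorem 3.5]{z25} that a nontrivial range decreasing $g$ is an evaluation when $\dim G\ge2$. Indeed, $\cs_g\ne\emptyset$ by Propositions \ref{gen}(a) and \ref{loc} with $\chi=0$, so $\cs_g=\{p\}$. Let $\chi$ be a cut-off at $p$ and let $\ah,\bh\in\cd$ be independent. By (b), $g$ has the same value on $\exp(\chi\ah)$ and on $\exp(\chi\ah+\chi(1-\chi)\bh)$. The two ranges meet at most in $\one$ and $\exp\ah$, so this value is $\exp\ah$ by Lemma \ref{arc}. Using (b) again and taking powers, we get $g=E_p$ on all generators.

For $\dim G=1$, a one-point support does not force $g$ to be an evaluation, contrary to the statement of \cite[Theorem 3.5]{z25}. For example, $x\mapsto x(0)/2$ is range decreasing on $\cf_c(\br,\br)$ by the intermediate value theorem. The main theorem is unaffected, because its hypotheses yield the stronger property \eqref{strong} below.

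\section{Continuity of the weight and smoothness of the base map}\label{secauto}

In this section we prove the following statement, which contains \cite[Theorem 6.1]{z25}.

\begin{thm}\label{auto}
Let $\pi_1:\scg_1\to V$ and $\pi_2:\scg_2\to W$ be $C^\infty$ Lie group bundles with typical fibers $G_1$ and $G_2$. Suppose that $f:\fz(\pi_1)\to\tf(\pi_2)$ has the form \eqref{wco}, where each $\gamma_w$ is a nontrivial group homomorphism. Then $\phi$ is continuous. If moreover $G_1$ is modelled on a Fr\'echet space and $\phi$ is constant on no nonempty open set, then $\gamma$ is continuous and $\phi$ is of class $\tf$.
\end{thm}

In the two lemmas below, $f$ is as in the first two sentences of the theorem, and we work locally. That is, $V$ is an open subset of a Euclidean space or closed half-space, both bundles are trivial, and $\phi$ is continuous. We regard $\gamma$ as the map $(w,a)\mapsto\gamma_w(a)$ from $W\times G_1$ to $G_2$. By Proposition \ref{gen}(b), near any point of $W$ the map $\gamma(\cdot,a)$ agrees with some $f(x)$. Hence
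\begin{equation}\label{sep}
\gamma(\cdot,a)\in\tf(W,G_2),\qquad a\in G_1.
\end{equation}

\begin{lemma}\label{hump}
If $\fg_1$ is a Fr\'echet space and $\phi$ is constant on no nonempty open set, then $\gamma$ is continuous.
\end{lemma}

\begin{proof}
In view of \eqref{sep} and the identity $\gamma(w,a)=\gamma(w,a_0)\gamma(w,a_0^{-1}a)$, it is enough to prove continuity at each point $(w_0,\one)$. Suppose that it fails, and put $p=\phi(w_0)$. Then there is a neighborhood $B$ of $\one\in G_2$ such that $\gamma$ maps no neighborhood of $(w_0,\one)$ into $\overline{B^{-1}B}$. So, given open neighborhoods $D$ of $w_0$ and $U$ of $\one\in G_1$, the set $\{w\in D:\gamma(w,a)\notin\overline{B^{-1}B}\}$ is nonempty for some $a\in U$. It is open by \eqref{sep}, so $\phi$ is not constant on it. Consequently,
\begin{equation}\label{bad}
\text{some } w\in D \text{ satisfies } \phi(w)\ne p \text{ and } \gamma(w,U)\not\subset B^{-1}B.
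\end{equation}

Fix seminorms $|\cdot|_1\le|\cdot|_2\le\cdots$ defining the topology of $\fg_1$, a compact neighborhood $K$ of $p$, and a neighborhood basis $D_1\supset D_2\supset\cdots$ at $w_0$. Starting from $\bh_0=\zero$ and $c_0=\one$, we choose for $k=1,2,\dots$ a cut-off $\chi_k$, a point $w_k$ with $\phi(w_k)\ne p$, and elements $\bh_k\in\cd_1$ and $c_k\in G_2$, in this order.

Let $\chi_k$ be a cut-off at $p$, supported in $K$, that vanishes at $\phi(w_j)$ for $1\le j<k$. The set
\[
N_k=\bigl\{\bh\in\cd_1:\ \|\chi_k\|_{C^k}\,|\bh-\bh_{k-1}|_k<2^{-k}\bigr\}
\]
is an open neighborhood of $\bh_{k-1}$. Let $w_k$ be given by \eqref{bad}, where $U=\exp(-\bh_{k-1})\exp(N_k)$ and $D\subset D_k$ is so small that $\chi_1\circ\phi,\dots,\chi_k\circ\phi$ all equal $1$ on $D$. If $\gamma(w_k,\exp N_k)$ were contained in $c_{k-1}B$, then $\gamma(w_k,U)$ would be contained in $B^{-1}B$. We can therefore pick $\bh_k\in N_k$ such that
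\begin{equation}\label{jump}
c_k:=\gamma(w_k,\exp\bh_k)\notin c_{k-1}B.
\end{equation}

Now define
\[
\xh=\sum_{j=1}^\infty\chi_j\,(\bh_j-\bh_{j-1}).
\]
Because $\bh_j\in N_j$, this series and all its termwise derivatives converge uniformly in every seminorm. So $\xh$ is a $C^\infty$ map $V\to\fg_1$ supported in $K$. By construction, $\chi_j(\phi(w_k))$ is $1$ for $j\le k$ and $0$ for $j>k$. The sum therefore telescopes to $\xh(\phi(w_k))=\bh_k$, which gives $c_k=f(\exp\xh)(w_k)$ for $k\ge1$. Since $f(\exp\xh)$ is continuous and $w_k\to w_0$, the sequence $(c_k)$ converges. Thus $c_{k-1}^{-1}c_k\to\one$, contradicting \eqref{jump}.
\end{proof}

The next lemma and the idea of its proof come from \cite[Lemma 6.4]{z25}.

\begin{lemma}\label{smooth}
If $\gamma$ is continuous, then $\phi$ is of class $\tf$.
\end{lemma}

\begin{proof}
Given $w_0\in W$, take an open neighborhood $D$ of $w_0$ and a convex symmetric neighborhood $N$ of $\zero\in\fg_1$ with $\gamma(D\times\exp N)\subset\exp(\frac12\cd_2)$. As $\exp N$ generates $G_1$, there is $\ah\in N$ with $\gamma(w_0,\exp\ah)\ne\one$. Put
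\[
\ell(w,t)=\log\gamma(w,\exp(t\ah)),\qquad w\in D,\quad |t|\le1.
\]
The vectors $\ell(w,t)$ and $2\ell(w,t/2)$ lie in $\cd_2$ and have the same exponential, so they are equal. Hence $\ell(w,2^{-n})=2^{-n}\ell(w,1)$. Taking powers gives $\ell(w,t)=t\,\ell(w,1)$ for dyadic $t\in[-1,1]$, and continuity gives it for all $t\in[-1,1]$. For every $\chi\in C_c^\infty(V,[-1,1])$ we obtain
\[
\log f(\exp(\chi\ah))(w)=\chi(\phi(w))\,\ell(w,1),\qquad w\in D.
\]
The left side is of class $\tf$, and so is $\ell(\cdot,1)$ by \eqref{sep}. Apply a continuous linear functional that does not vanish at $\ell(w_0,1)$, and divide. This shows that $\chi\circ\phi$ is of class $\tf$ near $w_0$. Near $\phi(w_0)$, each coordinate function is a constant multiple of such a $\chi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
Let $w_0\in W$, and let $O$ be any coordinate neighborhood of $\phi(w_0)$ over which $\pi_1$ is trivial. By Proposition \ref{gen}(b), there is $x\in\fz(\pi_1|_O)$ with $f(x)(w_0)\ne\one$. Take an open neighborhood $D$ of $w_0$ over which $\pi_2$ is trivial and on which $f(x)$ is nowhere $\one$. Then $\phi(D)\subset O$ by \eqref{wco}. As $O$ can be arbitrarily small, $\phi$ is continuous. The remaining assertions are local, and follow from Lemmas \ref{hump} and \ref{smooth} with $O$ and $D$ in place of $V$ and $W$.
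\end{proof}

\section{Homomorphisms between groups of sections}\label{secmain}

We now come to \cite[Theorem 10.1]{z25}. The only change is that its last assertion is stated there for Banach fibers.

\begin{thm}\label{main}
Let $\pi_1:\scg_1\to V$ and $\pi_2:\scg_2\to W$ be $C^\infty$ Lie group bundles, both with typical fiber $G$. For a group homomorphism $f:\fz(\pi_1)\to\tf(\pi_2)$, conditions {\rm (a)} and {\rm (b)} are equivalent.
\begin{itemize}
\item[(a)] For each $w\in W$ there are open sets $O,O'\subset V$ with $\overline O$ compact and contained in $O'$, a trivialization $\Psi$ of $\pi_1$ over $O'$, and a map $\varrho:G\to\fz(\pi_1|_{O'})$, such that $h=E_w\circ f$ has the following properties.
\begin{itemize}
\item[(i)] $\emptyset\ne\cs_h\subset O$, and $\cs_h$ is a single point if $\dim G=1$.
\item[(ii)] If $x\in\fz(\pi_1|_{O'})$ and $x(v)\ne\one$ for all $v\in O$, then $h(x)\ne\one$.
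\item[(iii)] In the trivialization $\Psi$, each $\varrho(a)$ is identically $a$ on $O$, and $h\circ\varrho:G\to(\scg_2)_w$ is a surjective group homomorphism.
\end{itemize}
\item[(b)] The homomorphism $f$ is a weighted composition operator \eqref{wco} with $\phi$ continuous.
\end{itemize}
Suppose that these conditions hold, that $G$ is modelled on a Banach or Fr\'echet space, and that $\phi$ is constant on no nonempty open subset of $W$. Then $\gamma$ is continuous and $\phi$ is of class $\tf$.
\end{thm}

\begin{proof}
Assume (b), and fix $w$. By \eqref{wco} and the injectivity of $\gamma_w$, we have $h(x)\ne\one$ exactly when $x(\phi(w))\ne\one$. In particular $\cs_h=\{\phi(w)\}$. Take an open neighborhood $O'$ of $\phi(w)$ with a trivialization $\Psi$, and an open neighborhood $O$ of $\phi(w)$ with compact closure in $O'$. Then (i) and (ii) hold. Proposition \ref{gen}(b) provides $\varrho(a)\in\fz(O',G)$ equal to $a$ on $\overline O$. In the trivialization, $h\circ\varrho=\gamma_w$, which gives (iii).

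Assume (a), fix $w$, and use $\Psi$ to identify sections over $O'$ with maps. By (ii) and (iii), $\alpha=h\circ\varrho$ has trivial kernel, so it is an isomorphism. Let $g:\fz(O',G)\to G$ be the restriction of $\alpha^{-1}\circ h$. If $a=g(x)$, then $h(x\varrho(a)^{-1})=\one$, so by (ii) the map $x$ takes the value $a$ somewhere in $O$. That is,
\begin{equation}\label{strong}
g(x)\in x(O),\qquad x\in\fz(O',G).
\end{equation}
In particular $g$ is range decreasing. Also $\cs_g=\cs_h\cap O'=\cs_h$. By (i) and Theorem \ref{rd}(a), this set consists of one point $p\in O$.

Choose $\chi\in C_c^\infty(O',\br)$ equal to $1$ on $O$. Let $\xh$ be a compactly supported $\cf$ section of the Lie algebra bundle of $\pi_1$, and put $\ah=\xh(p)$. Proposition \ref{loc}, Theorem \ref{rd}(b) and \eqref{strong} give, in turn,
\[
h(\exp\xh)=\alpha\bigl(g(\exp(\chi\xh))\bigr)=\alpha\bigl(g(\exp(\chi\ah))\bigr)=\alpha(\exp\ah).
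\]
Thus the homomorphisms $h$ and $\alpha\circ E_p$ agree on the generators in Proposition \ref{gen}(a), and hence on $\fz(\pi_1)$. This is \eqref{wco} with $\phi(w)=p$ and $\gamma_w=\alpha$. The continuity of $\phi$ and the last assertion follow from Theorem \ref{auto}.
\end{proof}

\end{document}
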